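\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title{A monotone scheme for the affine normal flow with application to the convergence rate of random convex hull peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder and Smart proved, without a rate, that the convex layers of $n$ random points in $\R^d$ converge to a Gauss curvature flow. We obtain an algebraic rate in every dimension, for every convex body and every positive H\"older density. For the uniform density the error is at most $n^{-2/(3(d+1))}$ times a power of $\log n$, with a constant that does not depend on the body. The proof treats peeling as a monotone scheme and estimates its consistency error in curved coordinates. As a first application we give error bounds for the number of layers and for the peeling median. As a second, we prove the formula that Calder and Smart predicted for the number of uniform points on a layer, after averaging over only a polylogarithmic number of consecutive layers.
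\\

\noindent\textit{MSC2020 subject classifications}: 60D05, 52A22, 35D40, 53E10, 65M15.
\end{abstract}

\section{Introduction}

Convex hull peeling orders a finite subset of $\R^d$ by deleting the points on the boundary of its convex hull and repeating. It is a classical notion of depth for multivariate data (see \cite{Barnett}). Dalal \cite{Dalal} showed that the expected number of layers of $n$ uniform points in a ball has order $n^{2/(d+1)}$. Calder and Smart \cite{CS} then identified the limit shape of the layers as the solution of a degenerate PDE. Their theorem bounds the probability of a deviation of fixed size, but it does not say how fast the deviation tends to zero. To our knowledge, no rate has been available, even for uniform points in a disc.

This paper proves an algebraic rate. We follow the strategy by which Huang and Liang \cite{HL} bound the error in Peng's central limit theorem: read the limit theorem as the convergence of a monotone scheme, estimate the consistency error on smooth functions, and conclude by comparison.\\

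We begin with the model. Let $d\ge2$. For a finite set $A\subset\R^d$, put
\begin{equation}\label{peel}
A_1=A,\quad P_k=\conv A_k,\quad A_{k+1}=A_k\cap\inte P_k,\quad h_A(x)=\#\{k\ge1:x\in\inte P_k\}.
\end{equation}
The $k$-th \emph{layer} is $A_k\setminus A_{k+1}$, and $h_A$ is the \emph{height function}. As observed in \cite{CS}, it solves the monotone scheme
\begin{equation}\label{scheme}
h_A(x)=\min_{|p|=1}\ \max\{1+h_A(w):w\in A,\ p\cdot(w-x)>0\},\qquad \max\emptyset=0.
\end{equation}

For $p\neq0$ and a symmetric matrix $M$, let $F(p,M)$ be $|p|^2$ times the product of the positive parts of the eigenvalues of the form $-M$ on $p^\perp$. Put $F(0,M)=0$. On a convex body $K$, the limit equation is
\begin{equation}\label{PDE}
F(Du,D^2u)=f^2\ \text{ in }\inte K,\qquad u=0\ \text{ on }\partial K.
\end{equation}
Write $\Delta=n^{-2/(d+1)}$. The following is proved in \cite{CS}.

\medskip\noindent
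\textbf{(CS)} \emph{If $f$ is continuous and positive on $K$, then (\ref{PDE}) has a unique viscosity solution $u\in C(K)$. There is $\alpha=\alpha(d)>0$ such that, for a Poisson process $\X$ of intensity $nf$ on $K$, $\Delta h_\X\to\alpha u$ uniformly, in probability.}
\medskip

When $f=1$, the level sets of $u$ move inward with speed $\kappa^{1/(d+1)}$, where $\kappa$ is the Gauss curvature. This is the \emph{affine normal flow}. We write $K(t)$ for the body at time $t$, $u_K$ for the arrival time, and $T_K=\max u_K$.

\begin{assumption}\label{ass}
(i) $K\subset\R^d$ is compact and convex, with nonempty interior.

(ii) The points $X_1,\dots,X_n$, $n\geq2$, are independent, with a density $f$ on $K$ that is positive and $\beta$-H\"older continuous for some $\beta\in(0,1]$.
\end{assumption}

\begin{remark}
The boundary of $K$ need not be smooth or strictly convex. This matters in section 3, where the estimate is applied to the random polytopes $P_k$ themselves.
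\end{remark}

Let $h_n$ be the height function of $\{X_1,\dots,X_n\}$. Our main result is as follows.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $u$ solve (\ref{PDE}), and let $q>0$.

(i) (H\"older density) There are $\sigma=\sigma(d,\beta,\max f/\min f)>0$ and $C=C(K,f,q)$ such that, with probability at least $1-Cn^{-q}$,
$$|\Delta h_n-\alpha u|\le Cn^{-\sigma}\quad\text{in }K.$$

(ii) (Uniform density) If $f$ is constant, there are $b=b(d)$ and $C=C(d,q)$, both independent of $K$, such that, with probability at least $1-Cn^{-q}$,
$$|\Delta h_n-\alpha u|\le C(\log n)^b\Delta^{1/3}(u+\Delta)^{2/3}\quad\text{in }K.$$
\end{theorem}

Both parts rest on an affine invariant estimate for Poisson points.

\begin{theorem}\label{poisson}
There are $b$ and $C_*$, depending only on $d$, with the following property. Let $V\ge2$ and $L\ge C_*\log V$. Let $\X$ be a Poisson process of unit intensity on a convex body $K$ with $|K|\le V$. Then, with probability at least $1-e^{-L}$,
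$$|h_\X-\alpha u_K|\le L^b(1+u_K)^{2/3}\quad\text{in }K.$$
\end{theorem}

A Poisson process of total mass $n$ has exactly $n$ points with probability at least $cn^{-1/2}$. Since $q$ is arbitrary, it suffices to prove all our results for Poisson points and then condition. In particular, Theorem \ref{main}(ii) follows from Theorem \ref{poisson} by dilating $K$ to volume $n$. Theorem \ref{poisson} is proved in sections 6.1--6.3, and Theorem \ref{main}(i) in section 6.4.\\

We now compare the method with earlier work. The convergence theory of monotone schemes is due to Barles and Souganidis \cite{BS}. Error bounds for convex equations were developed by Krylov \cite{Krylov} and by Barles and Jakobsen \cite{BJ}. These works, like \cite{HL}, insert a mollified solution into a one-step consistency estimate. One step of (\ref{scheme}) is not consistent with (\ref{PDE}), so the test function needs a corrector, as in Evans' method \cite{Evans}. Calder and Smart found the right cell problem, which is the peeling of a paraboloid, and estimated its error.

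We transplant the solution of the cell problem by a \emph{nonlinear} change of variables, namely normal coordinates for the second fundamental form of a level set of $u$. Convexity is not preserved. However, on a time scale $\tau$, the relevant half-spaces are squeezed between paraboloids of curvatures $1\pm C\tau$, and this is enough for a monotone scheme. The relative error is then $\tau+(\Delta/\tau)^{1/2}$ up to logarithms, which explains the exponent $1/3$. An affine invariant smoothing estimate for the flow takes the place of mollification.

Among related results, Cook and Calder \cite{CC} obtained rates for nondominated sorting, whose limit equation has first order. Calka and Quilan \cite{CQ} proved limit theorems for any fixed number of outer convex layers, and \cite{MS} treats a fixed number of peelings of other hulls. Peeling of lattice points is studied by different methods in \cite{RRS} and \cite{Yan}.\\

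We give two applications. Section 2 bounds the error in the number of layers and in the location of the last one. Section 3 concerns the number of points on a deep layer. Section 4 contains the regularity estimates. Section 5 studies the scheme, and section 6 derives its convergence rate. Section 7 treats ellipsoids and lists what remains open.\\

\emph{Notation.} We put $m=d-1$ and $x=(x',x_d)$. Volume is denoted by $|\cdot|$, and $B_r$ is the open ball of radius $r$ about the origin. Positive constants $c,C$ depend only on $d$ unless stated otherwise. A function is quasi-concave if its superlevel sets are convex. A convex body is in \emph{John position} if it lies between two concentric balls of radii $1$ and $d$. Every convex body has such an affine image.

\section{Application to the number of layers and the peeling median}

Let $\ell_n$ be the number of nonempty layers. A \emph{peeling median} is any point of the last hull $P_{\ell_n}$. Let $x_K$ be the point to which $K$ shrinks under the affine normal flow.

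\begin{theorem}\label{layers}
Let $|K|=1$, $f=1$ and $q>0$. With probability at least $1-C_{d,q}n^{-q}$,
$$\big|\ell_n-\alpha T_Kn^{\frac{2}{d+1}}\big|\le C_{d,q}(\log n)^bn^{\frac{4}{3(d+1)}},$$
and every peeling median lies within distance $C_{K,q}(\log n)^bn^{-\frac1{3d}}$ of $x_K$.
\end{theorem}

\begin{proof}
We have $\ell_n-\max h_n\in\{0,1\}$, and $T_K\le C$ by Lemma \ref{caps}. So the first claim follows from Theorem \ref{main}(ii). On $P_{\ell_n}$ we have $h_n\ge\ell_n-1$, and hence $u_K\ge T_K-C_{d,q}(\log n)^b\Delta^{1/3}$. Finally, $\diam K(t)\le C_K(T_K-t)^{(d+1)/(2d)}$ by (A1) in section 4 and Lemma \ref{caps}.
\end{proof}

\section{Application to the number of points on a layer}

Let $\nu_k$ be the number of points on the $k$-th layer. Let
$$\Omega_K(t)=\int_{\partial K(t)}\kappa^{1/(d+1)}=-\frac{d}{dt}|K(t)|$$
be the affine surface area. For $|K|=1$ and $f=1$, Calder and Smart predicted that
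$$\nu_k\sim\bar\nu_k:=\alpha^{-1}n^{\frac{d-1}{d+1}}\,\Omega_K(k\Delta/\alpha)$$
when $k$ has order $n^{2/(d+1)}$ (see (1.16) in \cite{CS}). Their theorem gives this after summing over a positive proportion of all layers. We show that a polylogarithmic number of layers is enough.

\begin{theorem}\label{local}
Let $|K|=1$, $f=1$, $q>0$ and $0<\varepsilon<1/2$. There is $C=C(d,q,\varepsilon)$ such that, with probability at least $1-Cn^{-q}$,
$$\left|\frac{\nu_{k+1}+\dots+\nu_{k+S}}{S\,\bar\nu_k}-1\right|\le C(\log n)^bS^{-1/5}$$
for all integers $k,S$ with $\varepsilon\le k\Delta/(\alpha T_K)\le1-\varepsilon$ and $(\log n)^{6b}\le S\le k^{5/6}$.
\end{theorem}

\begin{proof}
We restart the flow at a dyadic sequence of earlier layers, in the spirit of Avellaneda and Lin \cite{AL}. Constants may depend on $q$ and $\varepsilon$, and $n$ is large. Dilate $K$ to volume $n$ and use a unit Poisson process, with height function $h$. Put $T=T_K$ and $L=C\log n$.

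\emph{Step 1.} Let $P_0=K$ and $u_j=u_{P_j}$. Given the first $j$ layers, the remaining points form a unit Poisson process in $\inte P_j$ (Proposition \ref{props}(v)). By Theorem \ref{poisson} and a union bound, with the required probability,
\begin{equation}\label{restart}
|h-j-\alpha u_j|\le L^b(1+u_j)^{2/3}\quad\text{in }\inte P_j,\qquad 0\le j\le\alpha T.
\end{equation}
Comparing maxima gives $j+\alpha T_{P_j}\ge(1-\varepsilon/2)\alpha T$ for $j\le k$.

Define $V_j(t)=|\{x\in P_j:j+\alpha u_j(x)\ge t\}|$ and $\omega_j=-V_j'$. Then $\omega_0(k)=\bar\nu_k$. Let $j=k-s$ with $S^{6/5}\le s\le k$. By (\ref{Omega}),
$$\omega_j(t)=\omega_j(k)\big(1+O(s^{-1/6})\big)\quad\text{for }|t-k|\le2s^{5/6}.$$
Since $\inte P_i=\{h\ge i\}$, (\ref{restart}) gives
$$V_j(i+CL^bs^{2/3})\le|P_i|\le V_j(i-CL^bs^{2/3})\quad\text{for }k\le i\le k+s^{5/6}.$$
Therefore, for every integer $D\in[s^{5/6}/3,s^{5/6}]$,
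\begin{equation}\label{window}
|P_k|-|P_{k+D}|=D\,\omega_{k-s}(k)\big(1+O(L^bs^{-1/6})\big).
\end{equation}

\emph{Step 2.} Put $s_0=\lceil S^{6/5}\rceil$ and $s_{i+1}=\min(2s_i,k)$, stopping at $k$. The value $D=\lfloor s_i^{5/6}\rfloor$ is allowed in (\ref{window}) for both $s_i$ and $s_{i+1}$. Thus
$$\omega_{k-s_i}(k)/\omega_{k-s_{i+1}}(k)=1+O(L^bs_i^{-1/6}).$$
Multiply these ratios, and use (\ref{window}) with $s=s_0$ and $D=S$. This yields
\begin{equation}\label{volume}
W:=|P_k|-|P_{k+S}|=S\bar\nu_k\big(1+O(L^bS^{-1/5})\big).
\end{equation}

\emph{Step 3.} For real $\theta$, the process
$$\exp\big(\theta(\nu_1+\dots+\nu_j)-(e^\theta-1)(|K|-|P_j|)\big)$$
is a martingale, since it is the conditional expectation of $\exp(\theta\#\X-(e^\theta-1)|K|)$ given the first $j$ layers. Apply Markov's inequality to the ratio of its values at $k+S$ and $k$, with $\theta=\pm S^{-1/5}$. Outside an event of probability $2e^{-L}$,
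$$|\nu_{k+1}+\dots+\nu_{k+S}-W|\le S^{-1/5}W+LS^{1/5}.$$
By Lemma \ref{caps}, $|K(t)|$ is comparable to $(T-t)^{(d+1)/2}$. With (\ref{Omega}) this gives $\bar\nu_k\ge cn/T\ge1$. Now (\ref{volume}) and a union bound over $k,S$ finish the proof.
\end{proof}

\section{Regularity estimates}

We use the following facts about the affine normal flow. The first two are in \cite{And96} (see also \cite{And98} for curves). The third is the Harnack inequality of \cite{Chow} and \cite{And94}.

\medskip
(A1) Every convex body $K$ has a unique flow $K(t)$, $0\le t<T_K$, with $K(t)\to K$ as $t\to0$, whose boundaries are smooth and positively curved for $t>0$. It shrinks to a point. Rescaled to fixed volume, it converges to an ellipsoid.

(A2) We have $u_K\le u_{K'}$ if $K\subset K'$, and $u_{K(t)}=u_K-t$ on $K(t)$. For an invertible matrix $A$, $u_{AK+z}(Ax+z)=|\det A|^{2/(d+1)}u_K(x)$.

(A3) Let $\mathsf s(p,t)$ be the speed at the point with outer unit normal $p$. Then $t^{(d-1)/(2d)}\mathsf s(p,t)$ is nondecreasing in $t$.
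\medskip

\begin{lemma}\label{caps}
(i) If $W\subset K$ is convex and $u_K\le t$ in $\inte W$, then $|W|\le Ct^{(d+1)/2}$.

(ii) If a closed half-space $\Sigma$ contains $x\in K$, then $|K\cap\Sigma|\ge c\,u_K(x)^{(d+1)/2}$.

In particular, $T_K$ is comparable to $|K|^{2/(d+1)}$.
\end{lemma}

\begin{proof}
(i) $W$ contains an ellipsoid of volume $c|W|$. By (A2), $u_K\ge c|W|^{2/(d+1)}$ at its centre.

(ii) Assume $x\in\inte K$. Write $\Sigma=\{\ell\le1\}$, where $\ell$ is affine and $\min_K\ell=0$. The set $W=K\cap\{\ell\le3\}$ has volume at most $3^d|K\cap\Sigma|$. By (A2) we may assume that $W$ is in John position, that $0\in K$, and that $\ell$ is a positive multiple of $x_d$. It remains to show $u_K(x)\le C$.

A point of $K\setminus W$ lies on a ray from $0$ through a point of $W$ of height at least $2$. Hence $K$ lies in the cone $\{|x'|<d(x_d+3)\}$. On this cone consider $w=(d^2(x_d+3)^2-|x'|^2)^{d/(d+1)}$. By homogeneity and Lorentz invariance, $F(Dw,D^2w)$ is a positive constant. So the level sets of a multiple of $w$ move by the flow. The maximum principle gives $u_K(x)\le Cw(x)\le C$.
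\end{proof}

The next estimate is uniform over all convex bodies. Its proof uses Pogorelov's computation for the support function, following Guti\'errez and Huang \cite{GH} and Loftin and Tsui \cite{LT}. Put $N(t)=\min(t,T_K-t)$.

\begin{lemma}\label{reg}
There is $r_0=r_0(d)>0$ with the following property. Let $x_0\in K$ and $N=N(u_K(x_0))>0$. There is a matrix $A$ with $|\det A|=N^{(d+1)/2}$ and $x_0+AB_{r_0}\subset K$ such that
$$v(x)=N^{-1}\big(u_K(x_0+Ax)-u_K(x_0)\big)$$
satisfies
$$\|v\|_{C^5(B_{r_0})}\le C,\quad Dv(0)=e_d,\quad D^2_{x'}v(0)=-I,\quad F(Dv,D^2v)=1\text{ in }B_{r_0}.$$
Moreover,
\begin{equation}\label{Omega}
|\Omega_K'(t)|\le C\,\Omega_K(t)/N(t),\qquad 0<t<T_K.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Dilate so that $N=1$, and shift time so that $x_0\in\partial K(0)$. The flow exists on $[-1,1)$. Choose coordinates with $x_0=0$ and $K(0)\subset\{x_d\ge0\}$. Let $l=\min_{K(3/4)}x_d$. By Lemma \ref{caps}, the set $W=K(-1)\cap\{x_d\le l\}$ has volume at most $C$, and its subsets
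$$K(-1)\cap\{x_d\le0\},\qquad K(1/2)\cap\{x_d\le l\}$$
have volume at least $c$. After a volume preserving linear map that preserves $\{x_d\geq0\}$, we have $\diam W\le C$. The two subsets then contain balls of radius $c$, with centres $z_-$ and $z_+$. A bounded shear and a horizontal translation put both centres on the $x_d$-axis. Let $c_0$ be the radius of balls about $z_\pm$ that the subsets still contain.

For $p\in\R^m$ put $G(p,t)=\max_{x\in K(t)}(p\cdot x'-x_d)$. Then $G(0,0)=0$ and
\begin{equation}\label{Geq}
G_t=-(\det D^2G)^{-1/(d+1)}.
\end{equation}
The two balls give $G(p,-1)\ge2c_0$, and $G(p,t)\ge c_0|p|-C$ for $t\le1/2$.

Consider the compact set $\mathcal D=\{-\frac12\le t\le\frac14,\ G\le c_0\}$. On it, (A3) gives
$$c\le\tfrac14\big(G(p,-1)-G(p,t)\big)\le|G_t(p,t)|\le C\big(G(p,t)-G(p,\tfrac12)\big)\le C.$$
For $(p,t)\in\mathcal D$, the convex set $\{x\in K(-1):p\cdot x'-x_d\ge G(p,t)\}$ has volume at most $C$. It contains half of the ball about $z_-$, and a point with $x'=DG(p,t)$. Hence $|DG|\le C$ on $\mathcal D$.

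\emph{Step 2.} Let $\eta=c_0/2-G+Mt$ for $-\frac12\le t\le c_0/(2M)$. Choose $M=M(d)\geq2c_0$ so large that $\eta<0$ at $t=-\frac12$. Then $\{\eta\ge0\}\subset\mathcal D$.

Fix a unit vector and denote differentiation along it by the index $1$. Consider a maximum point of $w=\log\eta+\log G_{11}+G_1^2/2$ in $\{\eta>0\}$. Complete the vector to a basis in which $D^2G$ is diagonal at this point. Let $(G^{ij})=(D^2G)^{-1}$ and $\mathcal L=G^{ij}\partial_{ij}+(d+1)G_t^{-1}\partial_t$. Differentiating the logarithm of (\ref{Geq}) gives
$$\mathcal LG_1=0,\qquad\mathcal LG_{11}\ge\sum_{i,j}G^{ii}G^{jj}G_{1ij}^2.$$
Also $\mathcal L\eta\ge-C$. At the maximum, $\eta_i/\eta=-G_{11i}/G_{11}$ for $i>1$. The third order terms in $\mathcal Lw$ therefore have a nonnegative sum, and
$$0\ge\mathcal Lw\ge-\frac C\eta-\frac{G_1^2}{\eta^2G_{11}}+G_{11}.$$
Thus $\eta G_{11}\le C$ at this point, and hence throughout $\{\eta>0\}$.

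\emph{Step 3.} The set $\{\eta\ge c_0/4\}$ contains a fixed neighbourhood of $(0,0)$. There $cI\le D^2G\le CI$, by Step 2 and (\ref{Geq}). Equation (\ref{Geq}) is concave in $D^2G$. The Evans--Krylov and Schauder estimates \cite{Lieb} bound all derivatives of $G$ in a smaller fixed neighbourhood.

The map $(p,t)\mapsto(DG,p\cdot DG-G)$ parametrizes $\partial K(t)$. Its Jacobian at $(0,0)$ is bounded below. So it has a local inverse with bounded derivatives, whose last component is the arrival time. A further linear map, bounded with bounded inverse, normalizes $Dv(0)$ and $D^2_{x'}v(0)$. It preserves volume, because $F=1$ at this point both before and after it is applied.

We have also shown $|G_{tt}/G_t|\le C$ at $(0,0)$. In the original variables this reads $|\partial_t\log\mathsf s(p,t)|\le C/N(t)$. Since $\Omega_K(t)=\int_{S^{d-1}}\mathsf s(p,t)^{-d}dp$, (\ref{Omega}) follows.
\end{proof}

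For a general density we need only a form of strict convexity. The argument is in the spirit of \cite{BL} and \cite{Caf}. Let $u$ solve (\ref{PDE}) and put $K_t=\{u\ge t\}$. By (CS), $u$ is a limit of quasi-concave functions, so $K_t$ is convex. For $t<\max u$, the solution of (\ref{PDE}) on $K_t$ is $u-t$. Height functions increase with the point set, so (CS) also gives
\begin{equation}\label{crude}
(\min f)^{\frac2{d+1}}u_{K_t}\le u-t\le(\max f)^{\frac2{d+1}}u_{K_t}\quad\text{in }K_t.
\end{equation}

\begin{lemma}\label{mac}
Let $0<s\le t<\max u$ and $x_0\in\partial K_t$. Put $M_s=(K_{t-s}-x_0)\cap(x_0-K_{t-s})$. Then
$$|M_s|\ge cs^{(d+1)/2},\qquad\diam M_s\le C(s/t)^\gamma.$$
Here $c,C$ depend on $K$ and $f$, and $\gamma\in(0,1]$ depends only on $d$ and $\max f/\min f$.
\end{lemma}

\begin{proof}
Choose an affine $\ell$ with $\ell(x_0)=1$, $\ell\ge1$ on $K_t$ and $\min_{K_{t-s}}\ell=0$. By Lemma \ref{caps} and (\ref{crude}), $W=K_{t-s}\cap\{\ell\le3\}$ has volume comparable to $s^{(d+1)/2}$. Use coordinates in which $W$ is in John position.

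Let $z\in K_{t-s/2}$ have $\ell(z)\le2$, and let $\epsilon$ be its distance to $\partial K_{t-s}$. There is an affine $\ell'$ with unit gradient such that $\ell'\ge0$ on $K_{t-s}$ and $\ell'(z)=\epsilon$. The half-space $\{\ell'+\epsilon\ell\le3\epsilon\}$ contains $z$. It meets $K_{t-s}$ only in $W\cap\{\ell'\le3\epsilon\}$, which has volume at most $C\epsilon|W|$. Lemma \ref{caps} and (\ref{crude}) force $\epsilon\ge c_1$, where $c_1=c_1(d,\max f/\min f)>0$.

By symmetry, $x_0+M_s\subset\{\ell\le2\}$. Hence $M_{s/2}+B_{c_1}\subset M_s\subset B_{2d}$. This gives the volume bound, and also $(1+c_1/(2d))M_{s/2}\subset M_s$. Iterating this inclusion gives the diameter bound.
\end{proof}

\section{A monotone approximation scheme for the affine normal flow}

\subsection{The monotone approximation scheme}

A \emph{cap} is an open half-space. It is a cap \emph{at} $x$ if $x$ lies on its boundary.

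\begin{proposition}\label{props}
Let $B\subset A$ be finite sets.

(i) (Monotonicity) $h_A$ is quasi-concave and lower semicontinuous, and $h_B\le h_A$.

(ii) (Dynamic programming) At each $x$ there is a cap $\Sigma$ with $h_A\le h_A(x)$ on $\Sigma$ and $h_A\le h_A(x)-1$ on $A\cap\Sigma$. If $h_A(x)\ge1$, every cap at $x$ contains some $w\in A$ with $h_A(w)\ge h_A(x)-1$.

(iii) (Counting) A cap that meets $A_k$ meets the $k$-th layer. Hence $h_A(x)\le\#(A\cap\Sigma)$ for every cap $\Sigma$ at $x$.

(iv) (Restarting) $h_A\le1+\max_{A\setminus B}h_A+h_B$. If $h_A\ge k$ on $B\cup\{x\}$, then $h_A(x)\ge k+h_B(x)$.

(v) (Markov property) If $A$ is a Poisson process, then given the first $k$ layers, $A_{k+1}$ is a Poisson process with the same intensity, restricted to $\inte P_k$.
\end{proposition}

\begin{proof}
Part (i) follows from $B_k\subset A_k$. For (ii), let $k=h_A(x)$. Some cap at $x$ misses $P_{k+1}$, and if $k\geq1$ every cap at $x$ meets $A_k$. For (iii), translate the cap until it just misses $A_k$. For (iv), use $A_{k+1}=\{w\in A:h_A(w)\ge k\}$ and $h_A=\min(h_A,k)+h_{A_{k+1}}$. For (v), note that a subset $B$ is the first layer exactly when $B\cap\inte\conv B=\emptyset$ and $A\setminus B\subset\inte\conv B$. The Mecke formula then gives the case $k=1$, and we iterate.
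\end{proof}

From here to the end of section 6.3, $R\ge V$ are large integers and $L\ge C\log R$ with $C$ large. The body $K$ has $|K|\le V$. After a volume preserving affine map, $K\subset B_{CV^{1/d}}$. The process $\X$ has unit intensity on $K$, and we write $h=h_\X$, $u=u_K$, $T=T_K$.

\begin{lemma}\label{count}
With probability at least $1-e^{-L}$, every convex set $W\subset K$ contains at most $C(|W|+L)$ points of $\X$, and
\begin{equation}\label{step}
\min_{K(t+L)}h\ge1+\min_{K(t)}h\qquad\text{for }0\le t<T-L.
\end{equation}
\end{lemma}

\begin{proof}
Let $W\subset B_{CV^{1/d}}$ be convex, enlarged if necessary so that $|W|\ge1$. Its inradius is at least $c/V$. Its John ellipsoid therefore contains a simplex with vertices in $V^{-2}\mathbb Z^d$, a bounded dilate of which (about the centroid) contains $W$. There are at most $V^C$ such simplices. Poisson tail bounds give the first claim. They also show that every convex $W\subset K$ with $|W|\ge CL$ meets $\X$.

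By Lemma \ref{caps}(ii), a cap at a point of $K(t+L)$ cuts from $K(t)$ a volume of at least $cL^{(d+1)/2}\ge CL$. So (\ref{scheme}) gives (\ref{step}).
\end{proof}

\subsection{Comparison principle for the scheme}

\begin{proposition}\label{comp}
Let $A,B$ be finite and let $O$ be an open ball. Suppose that $A\cap O\subset B$ and that $h_B\ge k$ on $\partial O\cap\conv A$. Then $\min(h_A,k)\le h_B$ in $O$.
\end{proposition}

\begin{proof}
Suppose $A_j\cap O\subset B_j$ for some $j\le k$. An extreme point of $\bar O\cap\conv A_j$ lies either in $A_j\cap O$ or on $\partial O$. In both cases it belongs to $\conv B_j$. Hence $O\cap\inte\conv A_j\subset\inte\conv B_j$, and so $A_{j+1}\cap O\subset B_{j+1}$. The claim follows by induction.
\end{proof}

\subsection{The cell problem}

In the flat model, points are written $\zeta=(\xi,y)\in\R^m\times\R$. The caps are the sets
$$\{y<y_0-|\xi-\xi_0|^2/2\},$$
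which become half-spaces under $(\xi,y)\mapsto(\xi,y+|\xi|^2/2)$. Let $A$ be locally finite, bounded below and $R\mathbb Z^m$-periodic in $\xi$. The union of the caps that miss $A$ has the form $\{y<g_A(\xi)\}$. Define layers and the height function $H_A$ as in (\ref{peel}), with $\{y>g_{A_k}\}$ in place of $\inte P_k$. Proposition \ref{props} holds with the same proof, where points are counted modulo the period.

Let $\mathbb T=(\R/R\mathbb Z)^m$. Let $\Y$ be a unit Poisson process on $\mathbb T\times(0,\infty)$, and put $H=H_\Y$. This model, its periodization and the use of a martingale along the layers are due to Calder and Smart \cite{CS}, who proved an estimate of the following type. We give a proof of the form that we need.

\begin{proposition}\label{cell}
There is a number $\alpha_R$, depending only on $d$ and $R$, with $c/\log R\le\alpha_R\le C\log R$, such that with probability at least $1-e^{-L}$,
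$$|H(\xi,y)-\alpha_Ry|\le L^3\sqrt{1+y}\qquad\text{for all }\xi\text{ and }0\le y\le R.$$
\end{proposition}

\begin{proof}
\emph{Step 1.} For nonempty $A$, periodicity shows that $g_A(\xi)$ is attained by a cap with $|\xi-\xi_0|\le\sqrt mR/2$. So $g_A$ is $dR$-Lipschitz and has oscillation less than $dR^2$. It follows that
\begin{equation}\label{lip}
H(\xi,y)\le H(\xi',y+1)\quad\text{if }|\xi-\xi'|\le1/(dR).
\end{equation}
It also follows that, on $\{y\le2R\}$, $H$ is unchanged if $\Y$ is restricted to $D_0=\mathbb T\times(0,2R+dR^2)$. Indeed, as long as $\min g_{A_k}\le2R$, no cap missing $A_k$ reaches the top of $D_0$. Note that $1+|D_0|\le e^L$.

Let $H^*(r)$ and $H_*(r)$ be the maximum and minimum of $H(\cdot,r)$. Let $H'$ be the height function of $\Y\cap\{y>r\}$, shifted down by $r$. Proposition \ref{props}(iv) gives
\begin{equation}\label{add}
H_*(r)+H'(\xi,s)\le H(\xi,r+s)\le1+H^*(r)+H'(\xi,s).
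\end{equation}
Put $\mu(r)=\E H(0,r)$ and $\alpha_R=\limsup_{s\to\infty}\mu(s)/s$. Iterating (\ref{add}) yields
\begin{equation}\label{alpha}
\E H_*(r)\le\alpha_Rr\le1+\E H^*(r).
\end{equation}

By Proposition \ref{props}(iii), $H^*(1)$ is at most the largest number of points in a cap with $y_0=1$. Hence $\E H^*(1)\le C\log R$. By (\ref{add}), $H^*(r)\le C(1+r)L$ for $r\le2R$ outside an event of probability $e^{-10L}$. If $r=C\log R$, then with probability at least $1/2$ every cap with $y_0\ge r$ meets $\Y$, so that $H_*(r)\ge1$. The bounds on $\alpha_R$ now follow from (\ref{alpha}).

\emph{Step 2.} Fix $\zeta=(\xi,r)$ with $0\le r\le2R$. For $D\subset D_0$ put $\Phi(D)=\E H_{\Y\cap D}(\zeta)\in[0,|D_0|]$. Let $\Y',\Y''$ be independent unit Poisson processes on $D$, and put $D'=D\cap\{y>g_{\Y'}\}$. We claim that
\begin{equation}\label{incr}
\mathbb P\big(\Phi(D)-\Phi(D')>CL\big)\le e^{-10L}.
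\end{equation}
We use the two-sample argument for $\varepsilon$-nets \cite{HW}. Let $\mathcal B$ be the event that some cap misses $\Y'$ and contains at least $j$ points of $\Y''$. Condition on $\Y'\cup\Y''$, and let $J$ be its cardinality. Only $3^m$ copies of each point matter for caps with $\xi_0$ in one period cell. So caps cut out at most $C(J+1)^d$ subsets, and $\mathcal B$ has conditional probability at most $C(J+1)^d2^{-j}$.

Outside $\mathcal B$, Proposition \ref{props}(iii) shows that $j$ steps of peeling $\Y''$ empty every cap that misses $\Y'$. Thus, almost surely,
$$H_{\Y''}(\zeta)\le j+H_{\Y''\cap D'}(\zeta)+J\mathbf 1_{\mathcal B}.$$
Conditioning on $\Y'$ gives $\Phi(D)-\Phi(D')\le j+\E[J\mathbf 1_{\mathcal B}\mid\Y']$. The last term has mean at most $C|D_0|^{d+1}2^{-j}$. Markov's inequality with $j=\lceil CL\rceil$ proves (\ref{incr}).

\emph{Step 3.} Peel $\Y\cap D_0$, and let $D_k=D_0\cap\{y>g_{A_k}\}$. By the Markov property, the conditional expectation of $H(\zeta)$ given $k$ layers is $\min(H(\zeta),k)+\Phi(D_k)$. The increments of this martingale are at most $e^L$ in absolute value. Since $\Phi$ is monotone, (\ref{incr}) bounds them by $CL$ except with conditional probability $e^{-10L}$. By Step 1, the martingale equals $H(\zeta)$ after $C(1+r)L$ steps, except with probability $e^{-10L}$.

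Truncate the increments at $CL$ and recentre them. The recentring changes their sum by at most $1$. Azuma's inequality gives
$$\mathbb P\big(|H(\zeta)-\mu(r)|>CL^2\sqrt{1+r}\big)\le e^{-8L}.$$
Apply this at all integer heights $r\le2R$ and on a $1/(dR)$-net of $\mathbb T$. By (\ref{lip}), and the Cauchy--Schwarz inequality on the exceptional event,
$$\mu(r-1)-CL^2\sqrt r\le\E H_*(r)\le\E H^*(r)\le\mu(r+1)+CL^2\sqrt r$$
for integers $1\le r<2R$. With (\ref{alpha}), this gives $|\mu(r)-\alpha_Rr|\le CL^2\sqrt{r}$ for integers $r\le R+2$. The estimate on the net, (\ref{lip}) and the monotonicity of $H$ in $y$ complete the proof.
\end{proof}

\subsection{Consistency error estimate}

Put $N_0=L^{12}$ and $\tau(t)=L^3N(t)^{-1/3}$. The next result says that $h$ cannot be touched by a function of $u$ whose slope is off by a relative error $C\tau$.

\begin{proposition}\label{cons}
There is $C_1=C_1(d)$ with the following property. Let $x_0\in K$, $t_0=u(x_0)$, $N=N(t_0)\ge N_0$ and $\tau=\tau(t_0)$. With probability at least $1-2e^{-L}$, no point $x_1$ with $|x_1-x_0|\le V^{-3}$ satisfies either of the following conditions. Here $h_1=h(x_1)$ and $t_1=u(x_1)$.

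(a) $h-h_1\le1+\alpha_R(1+C_1\tau)(u-t_1)$ on $\{t_0-N/2\le u\le t_1\}$.

(b) $h-h_1\ge\alpha_R(1-C_1\tau)(u-t_1)$ on $\{t_0-N/2\le u\le t_1\}$, and $h>h_1$ on $K(t_1+L)$.
\end{proposition}

\begin{proof}
Upper signs refer to (a) and lower signs to (b). Since $\tau\le1/L$, we may take $\tau$ smaller than any given constant. Work in the coordinates of Lemma \ref{reg}, where $\X$ has intensity $N^{(d+1)/2}$. We have $\|A\|\le CV^{1/d}$ and $|\det A|\ge1$, so $\|A^{-1}\|\le CV$. Hence $|x_1|\le CV^{-2}\le\tau^2/4$ in these coordinates.

\emph{Step 1. The chart.} Put $\psi=v^2+|x'|^4$ and
$$\Psi(x)=(\xi,y)=\big(x'+\mathsf q(x'),\ v\pm\psi\big),$$
where $\mathsf q$ is a homogeneous quadratic map, with bounded coefficients, to be chosen. Then $D\Psi(0)=I$, and $\Psi$ is a diffeomorphism of a fixed ball about $0$. We identify the points of this ball with their images.

Suppose that a hyperplane of the $x$-space is a graph $y=g(\xi)$ which passes through $\zeta$ with slope $p$. Then $D^2g=-\Gamma(\zeta,p)$ at that point, where $\Gamma$ is determined by the first two derivatives of $\Psi$. The function $\Gamma$ is bounded in $C^2$ near $(0,0)$. When $p=0$, the point is critical for $y$ on the hyperplane. So $\Gamma(\zeta,0)$ is the form $-D_x^2y$ on $\ker D_xy$, written in the coordinates $\xi$.

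On the surface $\{y=0\}$, this form is a Riemannian metric that does not depend on $\mathsf q$ and equals $I$ at the origin. Choose $\mathsf q$, from its Christoffel symbols, so that its first derivatives in the coordinates $\xi$ vanish at the origin. Then
\begin{equation}\label{Gamma}
|\Gamma(\xi,y,p)-I|\le C(|\xi|^2+|y|+|p|).
\end{equation}

Let $Q$ be the part of the ball where $\psi\le25\tau^2$. On $Q$ we have $|\xi|^2\le6\tau$ and $|y|\le6\tau$. The description of $\Gamma(\zeta,0)$ gives
$$(\det D\Psi)^2\det\Gamma(\zeta,0)=F(Dy,D^2y)=(1\pm2v)^{d+1}+O(|x'|^2).$$
Hence $\det D\Psi=1+O(\tau)$ on $Q$.

\emph{Step 2. Half-spaces and paraboloids.} Let $C_2\ge2$ be the constant of Step 5, which depends only on the $C^2$ bounds for the chart. For $z=(\xi_z,y_z)\in Q$ with $\psi(z)\le4\tau^2$, and $|p|\le C_2\tau$, define
\begin{align*}
Z&=\{|\xi-\xi_z|\le10C_2\tau,\ |y-y_z|\le\tau\},\\
\Pi&=\{y<y_z+p\cdot(\xi-\xi_z)-a|\xi-\xi_z|^2/2\},\qquad a=1\mp C_0\tau.
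\end{align*}
Both $Z$ and the $x$-ball of radius $\tau$ about $z$ lie in $Q$. Let $\Sigma$ be the half-space of the $x$-space that lies below the hyperplane through $z$ with slope $p$. Over the base of $Z$, this hyperplane is a graph with $|Dg|\le C\tau$ and $|g-y_z|\le C\tau^2$. By (\ref{Gamma}), $|D^2g+I|\le C_0\tau$ there, for a suitable $C_0=C_0(d)$. Therefore
\begin{equation}\label{incl}
\Sigma\cap Z\subset\Pi\ \text{ in case (a)},\qquad\Pi\cap Z\subset\Sigma\ \text{ in case (b)}.
\end{equation}
In both cases, directly from the definitions,
\begin{equation}\label{small}
\Pi\cap\{y\ge y_z-5\tau^2\}\subset\inte Z.
\end{equation}

\emph{Step 3. The corrector.} Enlarge $C_0$ so that the intensity of $\X$ on $Q$, in the variables $(\xi,y)$, lies between $(1-C_0\tau)N^{(d+1)/2}$ and $(1+C_0\tau)N^{(d+1)/2}$. Define $\lambda$ by $a^{m/2}\lambda^{(d+1)/2}=1\pm C_0\tau$, and choose $C_1$ so that $|\lambda-1|\le C_1\tau$. Pull back the model of section 5.3 by the map
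$$(\xi,y)\mapsto\big(\sqrt{a\lambda N}\,\xi,\ \lambda N(y+10\tau)\big),$$
and keep the names $\Y$ and $H$. The caps of the model are now the paraboloids of curvature $a$. Its intensity is $(1\pm C_0\tau)N^{(d+1)/2}$, and $Q$ lies within one period. By adding or deleting independent points, we couple the two processes so that
$$\X\cap Q\subset\Y\ \text{ in case (a)},\qquad\Y\cap Q\subset\X\ \text{ in case (b)}.$$

Put $\iota=(\alpha_R\lambda N)^{-1}$ and $\hat H=\iota H-10\tau$. Both $\iota$ and $L/N$ are at most $\tau^2/2$. By Proposition \ref{cell}, with probability at least $1-e^{-L}$,
\begin{equation}\label{flat}
|\hat H-y|\le CL^4\sqrt{\tau/N}=CL^{-1/2}\tau^2\le\tau^2\qquad\text{on }\{|y|\le10\tau\}.
\end{equation}
We show that (\ref{flat}) excludes the corresponding condition. Note that $|v(x_1)|\leq\tau^2/2$ and $|\hat H(x_1)|\le2\tau^2$.

\emph{Step 4. Exclusion of (a).} Suppose that (a) holds. Put $\hat h=\iota(\min(h,h_1)-h_1)$. Since $\lambda\le1+C_1\tau$, we have $\hat h\le v+\tau^2$ on $Q$. Thus $\hat h-\hat H\le2\tau^2-\psi$ on $Q$, while $\hat h-\hat H\geq-2\tau^2$ at $x_1$. This function takes finitely many values on $Q$. Among its maximum points choose $z$ with the least $H(z)$. Then
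$$\psi(z)\le4\tau^2,\qquad\hat h(z)\ge y_z-3\tau^2.$$

Let $\Pi$ be the cap at $z$ given by Proposition \ref{props}(ii) for $H$, and let $p$ be its slope. As $H\le H(z)$ on $\Pi$, (\ref{flat}) shows that $\Pi\subset\{y\le y_z+2\tau^2\}$. Hence $|p|\le2\tau$. Let $\Sigma$ be the corresponding half-space.

At any point of $Q$ where $\hat h\ge\hat h(z)-\iota$, we have
\begin{equation}\label{high}
y\ge v\ge\hat h-\tau^2\ge y_z-5\tau^2.
\end{equation}
This fails on the bottom of $Z$, so $h(z)\ge1$. Hence there is $w\in\X\cap\Sigma$ with $h(w)\ge h(z)-1$. By quasi-concavity, (\ref{high}) holds on the part of the straight segment $(z,w]$ that lies in $Q$. By (\ref{incl}) and (\ref{small}), this segment cannot reach $\partial Z$. So $w\in Z\cap\Pi\cap\Y$, and therefore $H(w)\le H(z)-1$. Thus $w$ is a maximum point with a smaller value of $H$, a contradiction.

\emph{Step 5. Exclusion of (b).} We interchange the roles of $h$ and $H$. Suppose that (b) holds. Put $\hat h=\iota(h-h_1)$ and $Q'=Q\cap\{h\le h_1\}$. We claim that $\hat h\ge v-\tau^2$ on $Q'$. Where $u\le t_1$, this follows from $\lambda\ge1-C_1\tau$. At the other points of $Q'$, quasi-concavity gives $h=h_1$, and the second part of (b) gives $v\le\tau^2$.

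Thus $\hat H-\hat h\le2\tau^2-\psi$ on $Q'$, while $\hat H-\hat h\ge-2\tau^2$ at $x_1$. Among its maximum points on $Q'$ choose $z$ with the least $h(z)$. Then
$$\psi(z)\le4\tau^2,\qquad\hat h(z)\le y_z+3\tau^2.$$

Let $\Sigma$ be the cap at $z$ given by Proposition \ref{props}(ii) for $h$. On $\Sigma\cap Q\subset Q'$ we have $y\le v\le\hat h(z)+\tau^2\le y_z+4\tau^2$. Let $\omega$ be a unit vector pointing into $\Sigma$. Taylor's formula at $z+\tau\omega$ gives $D_xy(z)\cdot\omega\le C\tau$. Hence the normal pointing into $\Sigma$ is within $C\tau$ of $-D_xy/|D_xy|$. So $\Sigma$ lies below a graph whose slope at $z$ satisfies $|p|\le C_2\tau$. Let $\Pi$ be the corresponding paraboloid.

By (\ref{flat}), $H(z)\ge1$. So there is $w\in\Y\cap\Pi$ with $H(w)\ge H(z)-1$. By (\ref{flat}) again, $y(w)\ge y_z-3\tau^2$. Now (\ref{small}) and (\ref{incl}) give $w\in Z\cap\Sigma\cap\X$. Therefore $h(w)\le h(z)-1$, and $w$ is a maximum point with a smaller value of $h$. This is a contradiction.
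\end{proof}

\section{Convergence rate of the monotone approximation scheme}

We first prove that, with probability at least $1-V^Ce^{-L}$,
\begin{equation}\label{pre}
|h-\alpha_Ru|\le CL^4u^{2/3}+CL^{6(d+1)}\quad\text{in }K.
\end{equation}
Work on the event of Lemma \ref{count}. If $T\le2N_0$, then $K$ contains at most $CN_0^{(d+1)/2}$ points, and (\ref{pre}) is immediate. Otherwise, take a $V^{-3}$-net of $\{N_0\le u\le T-N_0\}$ with at most $V^C$ points. Assume that the conclusion of Proposition \ref{cons} holds at each of them. Define
$$\varphi_\pm(t)=\alpha_R\int_0^t\big(1\pm2C_1\tau(s)\big)\,ds.$$
Then $|\varphi_\pm(t)-\alpha_Rt|\le CL^4t^{2/3}$. Also,
\begin{equation}\label{tau}
2\tau(s)\ge\tau(t_0)\quad\text{if }|s-t_0|\le N(t_0)/2.
\end{equation}

\subsection{Lower bound for the approximation error}

Let $x_1$ minimize $h-\varphi_-(u)$ on $\{u\le T-N_0\}$, and put $t_1=u(x_1)$. Suppose that $t_1\ge N_0$. We have $h\ge h(x_1)$ on $\partial K(t_1)$, and hence on $K(t_1)$. By (\ref{step}), $h>h(x_1)$ on $K(t_1+L)$. Together with (\ref{tau}), this shows that $x_1$ satisfies condition (b) for the nearest point $x_0$ of the net. This is impossible, so $t_1<N_0$. Therefore
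$$h\ge\varphi_-(u)-\alpha_RN_0\quad\text{on }\{u\le T-N_0\}.$$
By quasi-concavity, the bound on $\partial K(T-N_0)$ also holds inside $K(T-N_0)$. This proves the lower bound in (\ref{pre}).

\subsection{Upper bound for the approximation error}

Let $x_1$ maximize $h-\varphi_+(u)$ on $\{u\le T-N_0\}$ up to an error of $1$. If $u(x_1)\ge N_0$, then (\ref{tau}) gives condition (a) for the nearest point of the net. Hence $u(x_1)<N_0$.

Take a cap at $x_1$ that misses $K(u(x_1))$. By Lemmas \ref{caps}(i) and \ref{count}, it contains at most $CN_0^{(d+1)/2}$ points. Proposition \ref{props}(iii) bounds $h(x_1)$ by this number. Therefore
$$h\le\varphi_+(u)+CN_0^{(d+1)/2}\quad\text{on }\{u\le T-N_0\}.$$
The body $K(T-N_0)$ also contains at most $CN_0^{(d+1)/2}$ points. So Proposition \ref{props}(iv) extends the bound to all of $K$. This proves (\ref{pre}).

\subsection{Identification of the constant}

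Let $R\le R'\le R^2$. Apply (\ref{pre}) to a ball of volume $V=R$, with $L=C\log R$, once with period $R$ and once with period $R'$. The two events intersect. Evaluating at the centre of the ball gives
$$|\alpha_R-\alpha_{R'}|\le C(\log R)^{6(d+1)}R^{-\frac2{3(d+1)}}.$$
Sum this along $R,R^2,R^4,\dots$. It follows that $\alpha_R$ converges as $R\to\infty$, with an error of the same order. By (\ref{pre}) and (CS), the limit is $\alpha$.

For a general $K$, take $R=V$. Since $u\le CV^{2/(d+1)}$, we have $|\alpha_V-\alpha|u\le CL^{6(d+1)}u^{2/3}$. Insert this in (\ref{pre}), and replace $L$ by $2L$ to absorb the factor $V^C$. The restriction to large integers $V$ is removed by increasing $C_*$. This proves Theorem \ref{poisson}, with $b=6d+7$. \qed

\subsection{The case of a H\"older density}

We prove Theorem \ref{main}(i). Now $\X$ has intensity $nf$, $u$ solves (\ref{PDE}), and $T=\max u$. Constants may depend on $K$, $f$ and $q$, and $n$ is large. With $\gamma$ from Lemma \ref{mac}, put
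$$s=\Delta^{1/6},\qquad r=s^{\gamma/4},\qquad\eta=s^{\gamma/(8d)},\qquad\epsilon=\eta+r^\beta.$$
Call $\Delta h_A/\alpha$ the \emph{normalized height} of $A$.

Let $D$ be a convex body of bounded volume and let $\rho\in[\min f,\max f]$. By Theorem \ref{poisson}, the normalized height of a Poisson process of intensity $n\rho$ on $D$ equals
\begin{equation}\label{const}
\rho^{2/(d+1)}u_D+O\big((\log n)^bs^2\big)=\rho^{2/(d+1)}u_D+O(\eta s),
\end{equation}
except with probability less than any prescribed power of $1/n$. We use (\ref{const}) for polynomially many deterministic bodies, so we may assume that it holds for all of them. Let $U_t$ be the normalized height of $\X\cap K_t$. By (\ref{crude}), (\ref{const}) and monotonicity,
\begin{equation}\label{rough}
c(u-t)-s\le U_t\le C(u-t)+s\quad\text{in }K_t.
\end{equation}

\emph{Step 1.} Fix $t$ with $\sqrt s\le t<T-s$. We claim that
\begin{equation}\label{one}
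|U_t-s|\le C\epsilon s\quad\text{on }\partial K_{t+s}.
\end{equation}
Take the origin at a point of $\partial K_{t+s}$, and let $M=K_t\cap(-K_t)$. By Lemma \ref{mac}, $|M|\ge cs^{(d+1)/2}$ and $\diam M\le Cs^{\gamma/2}<r$. Put $D^-=K_t\cap\bar B_r$ and $D^+=(1+\eta)D^-$. Let $f_-$ and $f_+$ be the minimum and maximum of $f$ on $D^-$. Couple Poisson processes $\X^\pm$ of intensity $nf_\pm$ on $D^\pm$ so that $\X^-\subset\X\cap D^-\subset\X^+$. Let $U^\pm$ be their normalized heights.

Put $a=f(0)^{2/(d+1)}u_{D^-}(0)$, so that $a\le Cs$. For $x\in\eta M$ we have
$$(1-\eta)D^-\subset D^\pm-x\subset(1+2\eta)D^-.$$
So (A2) and (\ref{const}) give $|U^\pm-a|\le C\epsilon s$ on $\eta M$.

For $x\in K_t\cap\partial B_r$, the body $D^+$ contains $x+\eta\conv(M\cup\{x,-x\})$. This set is symmetric about $x$, and its volume is at least
$$c\eta^d|M|\,r/\diam M\ge cs^{(d+1)/2-\gamma/8}.$$
It contains an ellipsoid of comparable volume centred at $x$. Hence $U^+/s\to\infty$ uniformly on $K_t\cap\partial B_r$. Proposition \ref{comp} now gives $U_t\le U^+$ on $\eta M$. Also $U_t\ge U^-$. Thus
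\begin{equation}\label{freeze}
|U_t-a|\le C\epsilon s\quad\text{on }\eta M.
\end{equation}

The same argument applies to any larger intensity, with $s$, $r$ and $\eta$ held fixed. As the intensity tends to infinity, (CS) gives $U_t(0)\to u(0)-t=s$. Hence $|a-s|\le C\epsilon s$. The set $\eta M$ contains the ball of radius $c\eta s^{(d+1)/2}$ about the origin. So polynomially many such sets cover $\partial K_{t+s}$, and (\ref{one}) follows from (\ref{freeze}).

\emph{Step 2.} By quasi-concavity, the lower bound in (\ref{one}) holds on all of $K_{t+s}$. Suppose that $t\le T-C's$ with $C'$ large. By (\ref{rough}), $U_t>2s$ at a maximum point of $u$. The segment from this point to any point outside $K_{t+s}$ crosses $\partial K_{t+s}$. So quasi-concavity also shows that the upper bound in (\ref{one}) holds outside $K_{t+s}$.

Let $t_i=\sqrt s+is$. Let $m_i^-$ be the minimum of $U_0$ on $K_{t_i}$, and let $m_i^+$ be its supremum on $K\setminus K_{t_i}$. As long as $t_i\le T-C's$, Proposition \ref{props}(iv) gives
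$$m_{i+1}^-\ge m_i^-+s-C\epsilon s,\qquad m_{i+1}^+\le m_i^++\Delta/\alpha+s+C\epsilon s.$$
We have $m_0^-\ge0$, and $m_0^+\le C\sqrt s$ by (\ref{rough}). For the first $i$ with $t_i>T-C's$, (\ref{rough}) gives $U_{t_i}\le Cs$. Summing the $O(1/s)$ steps, and restarting once more on this last body, we obtain
$$|U_0-u|\le C(\sqrt s+\epsilon+\Delta/s)\le Cn^{-\sigma}\quad\text{in }K,$$
where $\sigma>0$ depends only on $d$, $\beta$ and $\gamma$. \qed

\section{A special case and remaining questions}

\subsection{Ellipsoids: comparison with \cite{Dalal} and \cite{CS}}

For an ellipsoid of unit volume,
$$T_K=\frac{d+1}{2d}|B_1|^{-\frac2{d+1}},\qquad\Omega_K(t)=d\,|B_1|^{\frac2{d+1}}(1-t/T_K)^{\frac{d-1}2}.$$
In particular, by Theorem \ref{layers} and the Borel--Cantelli lemma, $n$ uniform points in a disc almost surely have
$$\ell_n=\frac{3\alpha}{4\pi^{2/3}}\,n^{2/3}+O\big(n^{4/9}(\log n)^b\big)$$
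layers. The order $n^{2/3}$ is due to \cite{Dalal} and the leading term to \cite{CS}. The error term is new.

\subsection{What is not proved}

We do not claim that the exponent $1/3$ in Theorem \ref{main}(ii) is optimal. It inherits the square root error of Proposition \ref{cell}, for which we have no matching lower bound. Theorem \ref{local} does not reach a single layer, so the prediction of \cite{CS} for $S=1$ remains open. The argument also does not determine the value of $\alpha$.

\end{document}
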